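\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Ill-posedness of the 1D Zakharov system]{A short proof of local ill-posedness for the 1D Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55, Secondary 35R25}
\keywords{Zakharov system, norm inflation, ill-posedness, Wiener algebra}

\begin{document}

\begin{abstract}
Holmer (2007) proved that the one-dimensional Zakharov system
$$i\partial_tu+\partial_x^2u=nu,\qquad \partial_t^2n-\partial_x^2n=\partial_x^2|u|^2,$$
posed in $H^k\times H^s$, exhibits norm inflation in $n$ when $k<1$ and $s>2\max(k,0)-\frac12$. We give a short, self-contained proof, valid for every $k$ and on every bounded time interval. It consists of one contraction in a Wiener algebra with a Cauchy--Kovalevskaya weight and one explicit resonant integral. No Bourgain spaces, dispersive estimates or Picard series are needed. The same contraction gives Holmer's two other theorems in stronger form: for $s<-\frac12$ the data-to-solution map is not uniformly continuous if $k\geq0$, and it is not $C^1$ for any $k$.
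\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem for the Zakharov system on the line is
$$
\text{1D ZS}\quad\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u=nu\\
&\partial_t^2n-\partial_x^2n=\partial_x^2|u|^2\\
&(u,n,\partial_tn)\big|_{t=0}=(u_0,n_0,n_1)
\end{aligned}
\right.
$$
with $u$ complex valued and $n$ real valued. Following Bourgain--Colliander \cite{BC96}, Ginibre--Tsutsumi--Velo solved it at low regularity in the spaces with norm $\|\la\xi\ra^k\la\tau+\xi^2\ra^{b_1}\hat u(\xi,\tau)\|_{L^2}$, which we denote by $X_{k,b_1}$.

\begin{theorem}[\cite{GTV97}, as stated in {\cite[Theorem 1.1]{Hol07}}]
\label{T:GTV}
Let $k\geq0$, $-\frac12\leq s\leq2k-\frac12$ and $-1\leq s-k<\frac12$. Data in a ball of $H^k\times H^s\times H^{s-1}$ give rise to solutions of \textnormal{1D ZS} on a common interval $[0,T]$, and these depend uniformly continuously on the data. For a suitable $b_1\in(0,1)$, the solution is unique among those with $u\in C([0,T];H^k)\cap X_{k,b_1}$.
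\end{theorem}

The range was later enlarged by Sanwal \cite{San21}. We construct all our solutions directly. They are smooth, so they lie in the uniqueness class above, and this identification is the only use we make of Theorem \ref{T:GTV}.

Holmer \cite{Hol07} showed that the boundary lines $s=2k-\frac12$ and $s=-\frac12$ are sharp, by three theorems with three different proofs. The purpose of this note is to give an elementary proof of the principal one, on norm inflation, and to obtain the other two from the same lemma. Our Theorems \ref{T:inflation}--\ref{T:C1} contain the theorems with the same numbers in \cite{Hol07}. Write $k_+=\max(k,0)$.

\begin{theorem}
\label{T:inflation}
Let $k\in\R$, $\alpha:=s-(2k_+-\frac12)>0$ and $T>0$. There are $c>0$ and $\phi_N\in\mathcal S$, $N\geq1$, with $\|\phi_N\|_{H^k}\leq1$, such that the solution $(u_N,n_N)$ of \textnormal{1D ZS} with data $(\phi_N,0,0)$ exists on $[0,T]$ and
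$$\|n_N(t)\|_{H^s}\geq c\,tN^\alpha\qquad\text{for }0<t\leq T,\quad N\geq t^{-1}.$$
\end{theorem}

Passing from $\phi_N$ to $\phi_{KN}$ with $K$ large, one may take $c=1$. Holmer's statement is the case $k<1$, for some $T>0$ and some $\alpha>0$. His proof applies the bilinear estimates of \cite{GTV97} at several regularities to compare $u_N$ with the free evolution in a stronger Bourgain norm, and it splits into cases according to $k$ and $s$. Grube \cite{Gru22} proved norm inflation at one short time, in all dimensions and in a region that includes the one above. He uses the power series method of \cite{BT06,IO15,Kis19}, which there requires tracking the Fourier support of every Picard iterate, bounding a combinatorial recursion, and summing Sobolev estimates for the iterates.

Our data are a smooth version of Holmer's: two wave packets of length about $N$, at the frequencies $N+1$ and $-N$. For $k\geq0$ their height is $a\sim N^{-k-1/2}$. They beat at the speed of sound and drive a wave $n$ of height $tNa^2\sim tN^{-2k}$. This wave is large in $H^s$ but small as a potential, which suggests a contraction in the Wiener algebra. The only obstacle is the derivative lost in the wave equation. We absorb it with an exponential weight that decreases in time, as in the Cauchy--Kovalevskaya theorem. Norms of this kind, with the supremum in time inside the frequency integral, are not new: see Duchon--Robert \cite{DR88} and, for dispersive equations, Papenburg \cite{Pap24}. The point here is to take the radius of analyticity comparable to the wavelength $1/N$. The weight is then bounded on the frequencies of the data, and the lost derivative costs only a factor $N$. A lower bound for an $H^s$ norm follows from an $L^1$ lower bound on one short frequency interval, so no error term has to be estimated in $H^s$. The complete proof is in \S\ref{S:local} and \S\ref{S:inflation}.

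Below the line $s=-\frac12$, uniform continuity fails.

\begin{theorem}
\label{T:separation}
Let $k\geq0$, $s<-\frac12$, $T>0$ and $\delta>0$. There are Schwartz data $(u_0,n_0,0)$ and $(u_0,\tilde n_0,0)$ with
$$\|u_0\|_{H^k}\sim\|n_0\|_{H^s}\sim\|\tilde n_0\|_{H^s}\sim1,\qquad\|n_0-\tilde n_0\|_{H^s}\leq\delta,$$
whose solutions $(u,n)$ and $(\tilde u,\tilde n)$ exist on $[0,T]$ and satisfy
$$\|u-\tilde u\|_{L^\infty_{[0,T]}H^k_x}\sim1.$$
The implicit constants depend only on $k$ and $s$.
\end{theorem}

Holmer proved this for $k=0$, $s<-\frac32$, with two different Schr\"odinger data, by a small dispersion analysis that produces phase decoherence. Biagioni--Linares \cite{BL03} had shown that uniform continuity fails for $k<0$, $s\leq-\frac32$, and \cite{Gru22} gives norm inflation in part of the region $k\neq0$, $s<-\frac12$. We have not found the case $k=0$, $-\frac32\leq s<-\frac12$ in the literature. Our mechanism is reflection: a weak oscillation in $\tilde n_0$ moves a fixed fraction of $u_0$ from frequency $-N$ to frequency $N+1$. See \S\ref{S:separation}.

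\begin{theorem}
\label{T:C1}
Let $k\in\R$, $s<-\frac12$ and $T>0$. No $C^1$ map from a neighborhood of the origin in $H^k\times H^s\times H^{s-1}$ to $H^k$ agrees with $(u_0,n_0,n_1)\mapsto u(T)$ on Schwartz data. In particular, the data-to-solution map on $[0,T]$ is not $C^2$.
\end{theorem}

The failure of $C^2$ regularity is due to Holmer, and Domingues--Santos \cite{DS19} proved it at a fixed time in all dimensions. Theorem \ref{T:C1} is deduced in \S\ref{S:C1} from the computation of \S\ref{S:separation}.

\section{Local theory in a weighted Wiener algebra}
\label{S:local}

We write $f(x)=\int e^{ix\xi}\hat f(\xi)\,d\xi$, so that $\widehat{fg}=\hat f*\hat g$, and $\|f\|_{H^s}=\|\la\xi\ra^s\hat f\|_{L^2}$. From now on hats refer to the variable $x$ only. For $T>0$, $N\geq1$ and $0<\epsilon\leq\frac1{10}$, put
\begin{equation}
\label{E:L}
L=\frac{(1+T)^2N}{\epsilon^2},\qquad\text{so that}\qquad\frac{NT}{L}\leq\epsilon^2,\quad\frac{NT^2}{L}\leq\epsilon^2.
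\end{equation}
The number $L$ will be the length of the wave packets, and $\epsilon$ will be a small absolute constant. Implicit constants, and constants called $C$, are absolute, except that they may depend on the exponent of any Sobolev norm that appears.

Let $U(t)$ and $V(t)$ be the Fourier multipliers $e^{-it\xi^2}$ and $\cos(t\xi)$, and define the Duhamel operators
$$\widehat{Sf}(\xi,t)=-i\int_0^te^{-i(t-t')\xi^2}\hat f(\xi,t')\,dt',\qquad
\widehat{Wf}(\xi,t)=-\xi\int_0^t\sin((t-t')\xi)\hat f(\xi,t')\,dt'.$$
When $n_1=0$, the integral form of 1D ZS is
\begin{equation}
\label{E:integral}
u=v+S(nu),\quad n=m+W|u|^2,\qquad\text{where }v=U(t)u_0,\quad m=V(t)n_0.
\end{equation}
Both $V(t)$ and $W$ preserve real-valued functions.

For $f$ on $\R\times[0,T]$, set
$$w(\xi,t)=\exp\Big(\Big(2-\frac tT\Big)\frac{|\xi|}N\Big),\qquad
f^*(\xi)=\sup_{0\leq t\leq T}w(\xi,t)|\hat f(\xi,t)|,$$
$$\|f\|=\|f^*\|_{L^1}+L^{-1/2}\|f^*\|_{L^2}.$$
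Let $X$ be the Banach space of those $f$ with $w\hat f\in(L^1\cap L^2)(\R_\xi;C([0,T]))$, equipped with this norm. Since $w\geq e^{|\xi|/N}$,
\begin{equation}
\label{E:embed}
\int\sup_t|\hat f(\xi,t)|\,d\xi\leq\|f\|,\qquad
\|f\|_{C([0,T];H^k)}\lesssim N^kL^{1/2}\|f\|\quad(k\geq0).
\end{equation}

\begin{lemma}[Product and Duhamel estimates]
\label{L:estimates}
For $f,g\in X$,
$$\|\bar f\|=\|f\|,\qquad\|fg\|\leq\|f\|\|g\|,\qquad\|Sf\|\leq T\|f\|,\qquad\|Wf\|\leq NT\|f\|.$$
\end{lemma}

\begin{proof}
The weight is even and submultiplicative in $\xi$. Hence $(\bar f)^*(\xi)=f^*(-\xi)$ and $(fg)^*\leq f^**g^*$, and Young's inequality gives the product estimate. Next, $\partial_t(1/w)=|\xi|/(NTw)\geq0$, so
$$\int_0^t\frac{dt'}{w(\xi,t')}\leq\frac T{w(\xi,t)},\qquad
|\xi|\int_0^t\frac{dt'}{w(\xi,t')}\leq\frac{NT}{w(\xi,t)}.$$
As $|\hat f|\leq f^*/w$, it follows that $(Sf)^*\leq Tf^*$ and $(Wf)^*\leq NTf^*$.
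\end{proof}

\begin{lemma}[Existence]
\label{L:existence}
Suppose that $v,m\in X$ and $\kappa:=T\|m\|+NT^2\|v\|^2\leq\frac1{24}$. Then \eqref{E:integral} has a solution $u,n\in X$ with
$$\|u\|\leq2\|v\|,\qquad\|u-v\|\leq8\kappa\|v\|.$$
\end{lemma}

\begin{proof}
Let $\Lambda u=v+S(mu)+S(uW|u|^2)$. On the ball $\|u\|\leq2\|v\|$, Lemma \ref{L:estimates} gives
$$\|\Lambda u-v\|\leq2T\|m\|\|v\|+8NT^2\|v\|^3\leq8\kappa\|v\|,$$
and it bounds the Lipschitz constant of $\Lambda$ by $T\|m\|+12NT^2\|v\|^2\leq\frac12$. So $\Lambda$ has a fixed point in the ball.
\end{proof}

By \eqref{E:embed} and \eqref{E:integral}, $u$ and $n$ belong to $C^\infty([0,T];H^k)$ for every $k$, and they solve 1D ZS classically.

Our data are built from wave packets. Fix an even, nonnegative $\beta\in C_c^\infty((-1,1))$ with integral $1$. Define $\psi_p\in\mathcal S$ and an interval $I_p$ by
$$\hat\psi_p(\xi)=L\beta(L(\xi-p)),\qquad I_p=[p-2/L,\,p+2/L].$$
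Then $\overline{\psi_p}=\psi_{-p}$, and $\hat\psi_p*\hat\psi_q$ is nonnegative, is supported in $I_{p+q}$, and has integral $1$. If $|p|\leq3N$, then $w\leq e^7$ on the support of $\hat\psi_p$, and therefore
\begin{equation}
\label{E:packet}
\|U(t)\psi_p\|+\|V(t)\psi_p\|\lesssim1,\qquad\|\psi_p\|_{H^s}\sim\la p\ra^sL^{1/2}.
\end{equation}
Finally, by the Cauchy--Schwarz inequality, for every $s\in\R$,
\begin{equation}
\label{E:CS}
\|f\|_{H^s}\gtrsim\la p\ra^sL^{1/2}\int_{I_p}|\hat f(\xi)|\,d\xi.
\end{equation}

\section{Wave norm inflation for $s>2k_+-\frac12$}
\label{S:inflation}

\begin{proof}[Proof of Theorem \ref{T:inflation}]
Take $n_0=n_1=0$ and
$$u_0=\phi_N=a(\psi_{N+1}+\psi_{-N}),\qquad a=c_0N^{-k_+}L^{-1/2}.$$
By \eqref{E:packet} we can choose $c_0=c_0(k)\in(0,1]$ so that $\|\phi_N\|_{H^k}\leq1$. We have $m=0$ and $\|v\|\lesssim a\leq L^{-1/2}$, so $\kappa\lesssim\epsilon^2$ by \eqref{E:L}. For small $\epsilon$, Lemma \ref{L:existence} gives a solution $(u,n)$ on $[0,T]$ with
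\begin{equation}
\label{E:nonlinear}
\big\||u|^2-|v|^2\big\|\leq(\|u\|+\|v\|)\|u-v\|\lesssim\epsilon^2a^2.
\end{equation}
We examine this solution on the frequency interval $I=I_{2N+1}\subset[2N,4N]$.

\medskip
\noindent\textbf{Step 1}. \emph{On $I$, the density $|u|^2$ is close to a wave of speed one.} Of the four products in $|v|^2$, three have Fourier support in $I_0\cup I_{-2N-1}$. The remaining one gives, for $\xi\in I$,
$$\widehat{|v|^2}(\xi,t)=a^2\int e^{-it(\eta^2-(\xi-\eta)^2)}\,\hat\psi_{N+1}(\eta)\hat\psi_N(\xi-\eta)\,d\eta.$$
Here $\eta^2-(\xi-\eta)^2=\xi(2\eta-\xi)$, and $|2\eta-\xi-1|\leq2/L$ on the support of the integrand. So the exponential differs from $e^{-it\xi}$ by at most $8NT/L\leq8\epsilon^2$. Let $h=\hat\psi_{N+1}*\hat\psi_N$, so that $h\geq0$ and $\int_Ih=1$. Using \eqref{E:nonlinear} and \eqref{E:embed}, we obtain
\begin{equation}
\label{E:density}
\widehat{|u|^2}(\xi,t)=a^2h(\xi)e^{-it\xi}+r(\xi,t)\quad\text{on }I,\qquad\int_I\sup_t|r(\xi,t)|\,d\xi\leq C\epsilon^2a^2.
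\end{equation}

\medskip
\noindent\textbf{Step 2}. \emph{Such a wave drives $n$ resonantly.} Let $N^{-1}\leq t\leq T$ and $\xi\in I$. Substituting $\tau=t-t'$ and taking an imaginary part,
$$\Big|\int_0^t\sin((t-t')\xi)e^{-it'\xi}\,dt'\Big|
=\Big|\int_0^t\sin(\tau\xi)e^{i\tau\xi}\,d\tau\Big|
\geq\int_0^t\sin^2(\tau\xi)\,d\tau\geq\frac t2-\frac1{4\xi}\geq\frac t4.$$
Insert \eqref{E:density} into $n=W|u|^2$. If $\epsilon$ is fixed small enough, then
$$\frac1{2N}\int_I|\hat n(\xi,t)|\,d\xi\geq\int_I\frac{|\hat n(\xi,t)|}{\xi}\,d\xi\geq ta^2\Big(\frac14-C\epsilon^2\Big)\geq\frac{ta^2}8.$$
By \eqref{E:CS} and the definitions of $a$ and $L$,
\[
\|n(t)\|_{H^s}\gtrsim tN^{s+1}L^{1/2}a^2=\frac{c_0^2\epsilon}{1+T}\,tN^{s+\frac12-2k_+}.\qedhere
\]
\end{proof}

\section{Schr\"odinger separation for $s<-\frac12$}
\label{S:separation}

We now use the same three frequencies, with the wave given and one of the Schr\"odinger packets generated. For $0<a\leq L^{-1/2}$ and $0\leq b\leq L^{-1/2}$, let
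\begin{equation}
\label{E:data}
u_0=a\psi_{-N},\qquad n_0=b\psi_0,\qquad\tilde n_0=n_0+\frac\epsilon T(\psi_{2N+1}+\psi_{-2N-1}).
\end{equation}
The term $b\psi_0$ serves only to give the wave data unit size in Theorem \ref{T:separation}. Both $n_0$ and $\tilde n_0$ are real. By \eqref{E:packet} and \eqref{E:L},
\begin{equation}
\label{E:close}
\|\tilde n_0-n_0\|_{H^s}\lesssim(1+T^{-1})N^{s+\frac12},
\end{equation}
which tends to $0$ as $N\to\infty$ when $s<-\frac12$.

\begin{proposition}
\label{P:reflection}
Let $\epsilon$ be a sufficiently small absolute constant and let $NT\geq1$. The solutions $(u,n)$ and $(\tilde u,\tilde n)$ with data $(u_0,n_0,0)$ and $(u_0,\tilde n_0,0)$ exist on $[0,T]$. They satisfy $\|u\|+\|\tilde u\|\lesssim a$ and, for every $k\in\R$,
$$\|\tilde u(T)-u(T)\|_{H^k}\gtrsim\epsilon\|u_0\|_{H^k}.$$
\end{proposition}

\begin{proof}
Let $\tilde m=V(t)\tilde n_0$. By \eqref{E:L} and \eqref{E:packet},
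$$\|v\|\lesssim a,\qquad NT^2\|v\|^2\lesssim\epsilon^2,\qquad T\|m\|+T\|\tilde m\|\lesssim\epsilon.$$
So Lemma \ref{L:existence} applies to both sets of data, with $\kappa\lesssim\epsilon$. Together with Lemma \ref{L:estimates} it gives
$$\|u-v-S(mv)\|\leq T\|m\|\|u-v\|+NT^2\|u\|^3\lesssim\epsilon^2a,$$
and likewise for $\tilde u$ and $\tilde m$. Hence
\begin{equation}
\label{E:second}
\|\tilde u-u-z\|\lesssim\epsilon^2a,\qquad\text{where }z=S((\tilde m-m)v).
\end{equation}
For $\xi\in I_{N+1}$ only the packet $\psi_{2N+1}$ in \eqref{E:data} contributes to $\hat z$, and
$$\hat z(\xi,T)=-\frac{i\epsilon a}Te^{-iT\xi^2}\int G(\xi,\eta)\,\hat\psi_{2N+1}(\eta)\hat\psi_{-N}(\xi-\eta)\,d\eta,$$
$$G(\xi,\eta)=\int_0^T\cos(t\eta)e^{it\eta(2\xi-\eta)}\,dt.$$
On the support of the $\eta$-integrand, $2N\leq\eta\leq4N$ and $|2\xi-\eta-1|\leq3/L$. So the exponential in $G$ differs from $e^{it\eta}$ by at most $12\epsilon^2$, and
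$$\Re G\geq\int_0^T\cos^2(t\eta)\,dt-12\epsilon^2T\geq\frac T2-\frac1{8N}-12\epsilon^2T\geq\frac T4.$$
Thus $\int_{I_{N+1}}|\hat z(\xi,T)|\,d\xi\geq\epsilon a/4$. For small $\epsilon$, \eqref{E:second} and \eqref{E:embed} show that the same integral for $\tilde u-u$ is at least $\epsilon a/8$. By \eqref{E:CS} and \eqref{E:packet},
\[
\|\tilde u(T)-u(T)\|_{H^k}\gtrsim\epsilon aN^kL^{1/2}\sim\epsilon\|u_0\|_{H^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:separation}]
Fix $\epsilon$ as in Proposition \ref{P:reflection}. Take $a=N^{-k}L^{-1/2}$, which is allowed because $k\geq0$, and $b=L^{-1/2}$. Then $\|u_0\|_{H^k}\sim\|n_0\|_{H^s}\sim1$ by \eqref{E:packet}. For large $N$, \eqref{E:close} gives $\|\tilde n_0-n_0\|_{H^s}\leq\delta$ and $\|\tilde n_0\|_{H^s}\sim1$. The proposition and \eqref{E:embed} yield
\[
1\lesssim\|u-\tilde u\|_{L^\infty_{[0,T]}H^k_x}\lesssim N^kL^{1/2}a=1.\qedhere
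\]
\end{proof}

Multiplying $a$ and $b$ by a small constant shows that uniform continuity fails on every ball centered at the origin.

\section{The flow map is not $C^1$ for $s<-\frac12$}
\label{S:C1}

\begin{proof}[Proof of Theorem \ref{T:C1}]
Suppose that such a map exists, and let $F(u_0,n_0)$ be its restriction to $n_1=0$. In \eqref{E:data} take $b=0$ and $a=N^{-|k|-1}L^{-1/2}$, with $\epsilon$ as in Proposition \ref{P:reflection}. Then $n_0=0$, and $(u_0,\tilde n_0)\to0$ in $H^k\times H^s$ as $N\to\infty$, by \eqref{E:packet} and \eqref{E:close}. Zero Schr\"odinger data produce $u\equiv0$, so $F(0,\tilde n_0)=F(0,0)=0$.

Let $D_1F$ be the derivative of $F$ in its first argument. Apply the mean value inequality to $\theta\mapsto F(\theta u_0,\tilde n_0)-F(\theta u_0,0)$ on $[0,1]$. This gives
$$\frac{\|\tilde u(T)-u(T)\|_{H^k}}{\|u_0\|_{H^k}}\leq\sup_{0\leq\theta\leq1}\|D_1F(\theta u_0,\tilde n_0)-D_1F(\theta u_0,0)\|_{H^k\to H^k}.$$
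The right side tends to $0$ because $D_1F$ is continuous at the origin. The left side is bounded below by Proposition \ref{P:reflection}, a contradiction.
\end{proof}

\begin{thebibliography}{GTV97}

\bibitem[BT06]{BT06}
I.~Bejenaru and T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.

\bibitem[BL03]{BL03}
H.~A. Biagioni and F.~Linares, \emph{Ill-posedness for the Zakharov system with generalized nonlinearity}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3113--3121.

\bibitem[BC96]{BC96}
J.~Bourgain and J.~Colliander, \emph{On wellposedness of the Zakharov system}, Internat. Math. Res. Notices (1996), no.~11, 515--546.

\bibitem[DS19]{DS19}
L.~Domingues and R.~Santos, \emph{A note on $C^2$ ill-posedness results for the Zakharov system in arbitrary dimension}, arXiv:1910.06486.

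\bibitem[DR88]{DR88}
J.~Duchon and R.~Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations \textbf{73} (1988), 215--224.

\bibitem[GTV97]{GTV97}
J.~Ginibre, Y.~Tsutsumi, and G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem[Gru22]{Gru22}
F.~Grube, \emph{Norm inflation for the Zakharov system}, arXiv:2203.09823.

\bibitem[Hol07]{Hol07}
J.~Holmer, \emph{Local ill-posedness of the 1D Zakharov system}, Electron. J. Differential Equations (2007), no.~24, 22 pp.; arXiv:math/0602153.

\bibitem[IO15]{IO15}
T.~Iwabuchi and T.~Ogawa, \emph{Ill-posedness for the nonlinear Schr\"odinger equation with quadratic non-linearity in low dimensions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2613--2630.

\bibitem[Kis19]{Kis19}
N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{18} (2019), 1375--1402.

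\bibitem[Pap24]{Pap24}
H.~Papenburg, \emph{Local wellposedness of dispersive equations with quasi-periodic initial data}, arXiv:2402.14329.

\bibitem[San21]{San21}
A.~Sanwal, \emph{Local well-posedness for the Zakharov system in dimension $d\leq3$}, arXiv:2103.09259.

\end{thebibliography}

\end{document}
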